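# A short proof of Le Meur's universal cover theorem, for all quivers without parallel arrows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Meur proved that, in characteristic zero, an algebra whose quiver has no double bypass has a presentation whose fundamental group maps onto that of every other presentation. He also proved that the associated Galois covering is universal. We deduce both statements from two short lemmas of linear algebra, which put the Plücker vector of the ideal of relations in normal form. The proof needs only that the quiver has no parallel arrows.

## 1. The theorem

Let $k$ be a field of characteristic zero, $Q$ a finite connected quiver, and $R$ the ideal of $kQ$ generated by the arrows. Paths and walks are composed from right to left. An ideal $I$ is *admissible* if $R^m\subseteq I\subseteq R^2$ for some $m$.

Let $A$ be a quotient of $kQ$ by an admissible ideal. Over an algebraically closed field, every basic connected finite-dimensional algebra has this form. We also view $A$ as the $k$-category whose objects are the vertices, with $A(i,j)=e_jAe_i$.

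A *presentation* of $A$ is a surjective homomorphism $\mu\colon kQ\to A$ with admissible kernel and with $\mu(e_i)=e_i$ for all $i$. We call its kernel $I$ a *defining ideal*. Martínez-Villa and de la Peña [8] attach to $I$ a homotopy relation $\sim_I$, a fundamental group $\pi_1(Q,I)$ and a universal cover. Their definitions are recalled below. All three depend on $I$.

**Theorem.** *Suppose that $Q$ has no parallel arrows, that is, at most one arrow $i\to j$ for each ordered pair $(i,j)$. Loops and oriented cycles are allowed.*

**(A)** *There is a defining ideal $I_0$ such that ${\sim_{I_0}}\subseteq{\sim_I}$ for every defining ideal $I$. Thus the identity map on walks induces a surjection $\pi_1(Q,I_0)\to\pi_1(Q,I)$.*

**(B)** *Let $I_0$ be any ideal as in* (A)*, and let $F_0\colon\widetilde A\to kQ/I_0$ be its universal cover. For every connected Galois covering $F\colon\mathcal C\to A$ with group $G$, there are*

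- *an exact sequence $1\to N\to\pi_1(Q,I_0)\to G\to1$,*
- *an isomorphism $\theta\colon kQ/I_0\to A$ which is the identity on objects,*
- *a Galois covering $P\colon\widetilde A\to\mathcal C$ with group $N$,*

*such that $FP=\theta F_0$.*

### Earlier work

A *bypass* $(\alpha,u)$ is an arrow $\alpha$ with a parallel path $u\ne\alpha$. A *double bypass* is a pair of bypasses $(\alpha,u),(\beta,v)$ with $\beta$ occurring in $u$. A quiver without double bypass has neither parallel arrows nor oriented cycles. For such quivers, (A) and (B) are Theorems 1 and 2 of Le Meur [6], and (A) was announced in [5]. I know of no other proof. Le Meur [7] also treated monomial algebras without parallel arrows or oriented cycles, in any characteristic.

Some hypothesis on $Q$ is needed. An example of Geiss and de la Peña, given in the introduction of [7], shows that (B) can fail with parallel arrows. Xu claimed an extension of the key step of [6] to all quivers without oriented cycles. Bustamante and Castonguay [1] refuted that claim, again with parallel arrows.

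### What is new

The proof in [6] factors automorphisms of $kQ$ into transvections and dilatations, and analyses how each transvection changes minimal relations. It then forms a quiver $\Gamma$ of homotopy relations and shows that $\Gamma$ has a unique source. That step uses a long induction on Gröbner bases and the fact that transvections commute when there is no double bypass. Coverings are then compared one transvection at a time.

We replace these steps by a direct description of $I_0$. Its Plücker vector is the unique *reduced* vector in an orbit of a unipotent group (Lemma 1). The key observation is that a vector can be reduced while respecting any given homotopy relation (Lemma 2). This yields a single automorphism from which both (A) and (B) follow. No commutativity is used, so the proof covers all quivers without parallel arrows. To my knowledge this extension is new as well.

Several ingredients are borrowed. Exponentials of derivations and leading terms already appear in [6]. Reduced vectors are a form of the "jump index" cross-section for unipotent orbits, due to Pukanszky (see [3, §3.1]). The passage from coverings to gradings is due to Green [4] and Cibils–Marcos [2]. Everything we need from these sources is proved below.

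## 2. Preliminaries

### Homotopy as homogeneity

A *congruence* is an equivalence relation $\sim$ on walks that relates only parallel walks, is compatible with concatenation, and makes $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$ trivial for each arrow $\alpha$. Its classes form a groupoid, so we may cancel: $v\alpha w\sim vuw$ implies $\alpha\sim u$.

An element of $kQ$ is *$\sim$-homogeneous* if it is a linear combination of mutually equivalent paths. A subspace is *$\sim$-homogeneous* if it is spanned by such elements.

A *minimal relation* of $I$ is a nonzero element of some $e_jIe_i$ with no nonempty proper subsum in $I$. By definition, $\sim_I$ is the smallest congruence for which all minimal relations are homogeneous. The group $\pi_1(Q,I)$ consists of the classes of closed walks at a fixed vertex $o$. For every congruence $\sim$,

$$I\text{ is }{\sim}\text{-homogeneous}\iff{\sim_I}\subseteq{\sim}.\tag{1}$$

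Indeed, $I$ is spanned by its minimal relations, which gives $\Leftarrow$. Conversely, if $I$ is homogeneous, the homogeneous components of a minimal relation are subsums lying in $I$, so only one of them is nonzero.

### Automorphisms and derivations

Choose $m\ge2$ with $\operatorname{rad}^mA=0$ and put $E=kQ/R^m$. The paths of length less than $m$ form a basis of $E$. Every presentation maps $R$ onto $\operatorname{rad}A$, so it factors through $E$. We identify $R$ and the defining ideals with their images in $E$. This does not affect homogeneity, because $R^m$ is spanned by paths.

All automorphisms of $E$ are understood to fix the $e_i$. They preserve $R^2=\operatorname{rad}^2E$, so they permute the defining ideals.

A linear map $E\to E$ *respects* $\sim$ if it sends each path to a combination of paths equivalent to it. Such maps send $\sim$-homogeneous subspaces to $\sim$-homogeneous subspaces. They are closed under linear combinations, products and inverses.

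Let $U$ be the group of automorphisms $\varphi$ of $E$ with $\varphi(\alpha)-\alpha\in R^2$ for all arrows $\alpha$. Let $\mathfrak u$ be the space of derivations of $E$ that kill the $e_i$ and send arrows into $R^2$. It is spanned by the derivations $\partial_{\alpha,u}$, where $u$ is a path of length at least $2$ parallel to $\alpha$. Here $\partial_{\alpha,u}$ sends $\alpha$ to $u$ and kills the other arrows.

Since $k$ has characteristic zero, we have the standard equality

$$U=\exp(\mathfrak u).$$

For $\supseteq$, the exponential of a nilpotent derivation is an automorphism. For $\subseteq$, let $\varphi\in U$. Then $\varphi-1$ kills the $e_i$ and strictly increases path length, and so does the finite sum $\delta=\log\varphi$. The identity $e^{t\delta}(ab)=e^{t\delta}(a)\,e^{t\delta}(b)$ is polynomial in $t$ and holds for all integers $t$. Comparing coefficients of $t$ shows that $\delta$ is a derivation.

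## 3. Reduced vectors

All defining ideals have dimension $n=\dim E-\dim A$. Put $V=\bigwedge^nE$. A *Plücker vector* of an $n$-dimensional subspace $I\subseteq E$ is the wedge product $x\in V$ of a basis of $I$. It determines the subspace, as $I=\{a\in E: a\wedge x=0\}$.

The space $V$ has a basis of *monomials* $p_1\wedge\dots\wedge p_n$, one for each set of $n$ distinct basis paths. Order the monomials by increasing total length, breaking ties arbitrarily. For $x\neq0$, let $\operatorname{lead}(x)$ be the first monomial that occurs in $x$.

The group $U$ acts on $V$, and $\mathfrak u$ acts by the Leibniz rule, compatibly with the exponential. Each $\delta\in\mathfrak u$ strictly increases total length. So if $\delta x\ne0$ and $b=\operatorname{lead}(\delta x)$, then $\delta^2x,\delta^3x,\dots$ involve only monomials after $b$. Hence, for $t\in k$,

$$\begin{aligned}e^{t\delta}x&=x+t\,\delta x+(\text{monomials after }b),\\ \delta(e^{\delta}x)&=\delta x+(\text{monomials after }b).\end{aligned}\tag{2}$$

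**Definition.** A vector $x\in V$ is *reduced* if, for every $\delta\in\mathfrak u$ with $\delta x\ne0$, the monomial $\operatorname{lead}(\delta x)$ does not occur in $x$.

**Lemma 1.** *A $U$-orbit in $V$ contains at most one reduced vector.*

*Proof.* Suppose that $x$ and $y=e^\delta x$ are distinct. Then $\delta x\neq0$, and (2) gives

$$\operatorname{lead}(y-x)=\operatorname{lead}(\delta x)=\operatorname{lead}(\delta y).$$

This monomial occurs in $y-x$, so it occurs in $x$ or in $y$. That vector is not reduced. ∎

**Lemma 2.** *Let $\sim$ be a congruence and $x\in V$ a Plücker vector of a $\sim$-homogeneous subspace. Then $\varphi x$ is reduced for some $\varphi\in U$ that respects $\sim$.*

*Proof.* To each vector of $V$ attach the finite word in $0$ and $1$ that records, in order, which monomials occur in it ($1$ meaning "occurs"). Among the vectors $y=\varphi x$, with $\varphi\in U$ respecting $\sim$, choose one whose word is lexicographically least. We show that $y$ is reduced.

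The *type* of a monomial $p_1\wedge\dots\wedge p_n$ is the multiset of the $\sim$-classes of its factors. Since $y$ is a wedge product of homogeneous elements, all its monomials have the same type $\tau$.

Suppose that $b=\operatorname{lead}(\delta y)$ occurs in $y$ for some $\delta\in\mathfrak u$. Write $\delta=\delta'+\delta''$, where $\delta'$ is a combination of the $\partial_{\alpha,u}$ with $\alpha\sim u$, and $\delta''$ is a combination of those with $\alpha\not\sim u$. Then $\delta'$ respects $\sim$ and preserves types. Each term of $\delta''$ replaces one factor $v\alpha w$ of a monomial by an inequivalent path $vuw$, and so changes the type. Hence $\delta'y$ is exactly the part of $\delta y$ of type $\tau$. As $b$ has type $\tau$, we get $b=\operatorname{lead}(\delta'y)$.

By (2), for a suitable $t\in k$ the vector $e^{t\delta'}y$ agrees with $y$ before $b$ and does not contain $b$. Its word is therefore smaller than that of $y$. Since $e^{t\delta'}\varphi\in U$ respects $\sim$, this is a contradiction. ∎

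## 4. Proof of (A)

From now on $Q$ has no parallel arrows.

**Proposition 3.** *There is a defining ideal $I_0$ such that every defining ideal $I$ equals $\sigma(I_0)$ for some automorphism $\sigma$ of $E$ that respects $\sim_I$.*

*Proof.* Fix a presentation $\nu$, its kernel $J$, and a Plücker vector $x$ of $J$. By Lemma 2, applied with $\sim_J$, the orbit $Ux$ contains a reduced vector $x_0$. It is a Plücker vector of a defining ideal $I_0$ in the $U$-orbit of $J$.

Let $\mu$ be any presentation, with kernel $I$. For each arrow $\alpha\colon i\to j$, the space $e_j(\operatorname{rad}A/\operatorname{rad}^2A)e_i$ is a line, spanned by the class of either $\mu(\alpha)$ or $\nu(\alpha)$. So there is an automorphism $D$, rescaling the arrows, with $\mu D(\alpha)\equiv\nu(\alpha)$ modulo $\operatorname{rad}^2A$. As $\mu D(R^2)=\operatorname{rad}^2A$, we can choose $\psi(\alpha)\in\alpha+e_jR^2e_i$ with $\mu D\psi(\alpha)=\nu(\alpha)$. This defines $\psi\in U$ with $\mu D\psi=\nu$. Thus $\psi(J)=D^{-1}(I)$.

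The rescaling $D$ respects every congruence, so $D^{-1}(I)$ is $\sim_I$-homogeneous. It has Plücker vector $\psi x$. By Lemma 2, $\varphi\psi x$ is reduced for some $\varphi\in U$ respecting $\sim_I$. By Lemma 1, $\varphi\psi x=x_0$. Hence $\varphi D^{-1}(I)=I_0$, and we take $\sigma=D\varphi^{-1}$. ∎

For every defining ideal $I$, the ideal $I_0=\sigma^{-1}(I)$ is $\sim_I$-homogeneous. By (1), ${\sim_{I_0}}\subseteq{\sim_I}$. **This proves (A).** ∎

Proposition 3 also holds with $I_0$ replaced by any other ideal $I_1$ satisfying (A). Indeed, $I_1=\sigma_1(I_0)$ with $\sigma_1$ respecting $\sim_{I_1}$, and hence respecting every $\sim_I$. So we may use $\sigma\sigma_1^{-1}$ in place of $\sigma$.

## 5. Proof of (B)

We first recall the definitions. Let $G$ act on a $k$-category $\mathcal C$. A $k$-linear functor $F\colon\mathcal C\to\mathcal B$ is a *Galois covering with group $G$* if the action is free on objects and $F$ induces an isomorphism $\mathcal C/G\cong\mathcal B$. Explicitly, this means:

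- **(G1)** $Fg=F$ for all $g\in G$.
- **(G2)** $F$ is surjective on objects, and $G$ acts simply transitively on each fibre.
- **(G3)** For all objects $c$ of $\mathcal C$ and $j$ of $\mathcal B$, the map $\bigoplus_{Fd=j}\mathcal C(c,d)\to\mathcal B(Fc,j)$ is bijective.

In particular, $F$ is faithful. The covering is *connected* if any two objects of $\mathcal C$ are joined by a zigzag of nonzero morphisms.

The objects of the universal cover $\widetilde A$, written $k\tilde Q/\tilde I_0$ in [6], are the $\sim_{I_0}$-classes $[w]$ of walks starting at $o$. The space $\widetilde A([w],[w'])$ is the span in $kQ/I_0$ of the paths $p$ with $[pw]=[w']$. The functor $F_0$ sends $[w]$ to the endpoint of $w$ and is the inclusion on morphism spaces. An element $[\gamma]\in\pi_1(Q,I_0)$ acts by $[w]\mapsto[w\gamma^{-1}]$, and by the identity on morphism spaces.

Now let $F\colon\mathcal C\to A$ be a connected Galois covering with group $G$.

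**Step 1: the covering grades $A$.** Choose an object $c_i$ over each vertex $i$, and put $A_g=\bigoplus_{i,j}F\,\mathcal C(gc_i,c_j)$. By (G1)–(G3), we have $A=\bigoplus_gA_g$, $A_gA_h\subseteq A_{gh}$ and $e_i\in A_1$. Moreover $F$ restricts to isomorphisms

$$\mathcal C(gc_i,hc_j)\xrightarrow{\ \cong\ }e_jA_{h^{-1}g}\,e_i.\tag{3}$$

The radical of $A$ is graded, because it contains $A_g$ for every $g\neq1$. To see this, note that $e_jAe_i\subseteq\operatorname{rad}A$ for $i\ne j$, and consider $a\in e_iA_ge_i$. Write $a=\lambda e_i+r$ with $\lambda\in k$ and $r\in\operatorname{rad}A$. Left multiplication by $a$ on $e_iAe_i$ has trace $\lambda\dim e_iAe_i$. It also has trace $0$, since it shifts degrees by $g$. So $\lambda=0$.

**Step 2: a graded presentation with kernel $I_0$.** For each arrow $\alpha\colon i\to j$, we can now choose $\mu(\alpha)\in e_j(\operatorname{rad}A)e_i$ lying in some $A_g$ and not in $\operatorname{rad}^2A$. Set $\deg\alpha=g$, and extend $\deg$ multiplicatively to walks. The $\mu(\alpha)$ lift a basis of $\operatorname{rad}A/\operatorname{rad}^2A$, so they define a presentation $\mu$.

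Since $\mu(p)\in A_{\deg p}$ for every path $p$, the kernel $I$ of $\mu$ is homogeneous for the congruence "parallel and of equal degree". By (1), $\deg$ is constant on $\sim_I$-classes. By (A), it is also constant on $\sim_{I_0}$-classes.

Take $\sigma$ from Proposition 3. The presentation $\mu\sigma$ has kernel $I_0$, so it induces an isomorphism $\theta\colon kQ/I_0\to A$ fixing the objects. As $\sigma$ respects $\sim_I$, we have $\theta(p)\in A_{\deg p}$ for every path $p$. These elements span $A$, so (3) becomes

$$F\colon\mathcal C(gc_i,hc_j)\xrightarrow{\ \cong\ }\operatorname{span}\{\theta(p)\mid p\text{ a path }i\to j,\ \deg p=h^{-1}g\}.\tag{4}$$

**Step 3: the functor $P$.** For a walk $w$ from $o$ to $i$, put $P[w]=(\deg w)^{-1}c_i$. If $P[w]=gc_i$ and $p$ is a path from $i$ to $j$, then

$$P[pw]=hc_j\iff\deg p=h^{-1}g.\tag{5}$$

By (4) and (5), each $f\in\widetilde A([w],[w'])$ determines a unique morphism $P(f)\colon P[w]\to P[w']$ with $FP(f)=\theta(f)$. Since $F$ is faithful, $P$ is a $k$-linear functor. By construction, $FP=\theta F_0$.

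Let $N$ be the kernel of $\deg\colon\pi_1(Q,I_0)\to G$. We check that $P$ is a Galois covering with group $N$.

We have $P[w]=P[w']$ exactly when $w$ and $w'$ have the same endpoint and $[w'^{-1}w]\in N$. So the nonempty fibres of $P$ are the $N$-orbits, on which $N$ acts freely. Since $F$ is faithful, $P$ is $N$-invariant on morphisms too. This gives (G1), and (G2) apart from surjectivity.

Next let $P[w]=gc_i$. By (5), $\bigoplus_{P[w']=hc_j}\widetilde A([w],[w'])$ is the span in $kQ/I_0$ of the paths $i\to j$ of degree $h^{-1}g$. The sum is direct inside $kQ/I_0$ because $I_0$ is $\sim_{I_0}$-homogeneous. So (4) gives (G3).

Finally, suppose $\mathcal C(gc_i,hc_j)\neq0$. By (4), there is a path $p\colon i\to j$ of degree $h^{-1}g$. If $gc_i=P[w]$, then $hc_j=P[pw]$. If $hc_j=P[w']$, then $gc_i=P[p^{-1}w']$. As $\mathcal C$ is connected, $P$ is surjective on objects.

In particular, every $gc_o$ equals $P[w]$ for a closed walk $w$. So $\deg\colon\pi_1(Q,I_0)\to G$ is surjective, which gives the exact sequence. **This proves (B).** ∎

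## 6. Two remarks on the formulation in [6]

**Labelling of vertices.** As in [6], we have fixed the idempotents $e_i$ once and for all. An arbitrary algebra isomorphism $kQ/I\to A$ permutes the $e_i$ after composition with an inner automorphism, which does not change $I$. This permutation is an automorphism of $Q$, and the theorem applies after that relabelling. The labelling must be fixed for the statement about "the identity map on walks" to hold. For example, take two squares with a common source, exactly one of which commutes, and exchange them.

**The source of $\Gamma$.** In [6, §4], part (B) is stated for an ideal whose homotopy relation is the source of $\Gamma$. We check directly that these are exactly the ideals in (A).

Assume that $Q$ also has no oriented cycles, and take $m$ so large that $E=kQ$. A *transvection* $T$ sends $\alpha$ to $\alpha+tu$, for a bypass $(\alpha,u)$, and fixes the other arrows. The vertices of $\Gamma$ are the relations $\sim_K$ of the defining ideals $K$. There is an arrow from $\sim_K$ to $\sim_{T(K)}$ whenever $\alpha\not\sim_Ku$ and $\alpha\sim_{T(K)}u$.

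By (A), no arrow ends at $\sim_{I_0}$. Conversely, let $\sim_I$ be a source. The automorphism $\varphi$ in the proof of Proposition 3 takes $D^{-1}(I)$, whose homotopy relation is $\sim_I$, to $I_0$. It is a product of transvections with $\alpha\sim_Iu$, as one sees by clearing the terms of the $\varphi(\alpha)-\alpha$ in order of increasing length.

Let $T$ be such a transvection, and suppose ${\sim_K}={\sim_I}$. Then $\alpha\sim_{T(K)}u$, for otherwise $T^{-1}$ would give an arrow ending at $\sim_I$. So $T$ respects both $\sim_K$ and $\sim_{T(K)}$, and these relations are equal by (1). Applying this to the factors of $\varphi$ in turn gives ${\sim_I}={\sim_{I_0}}$. Thus $\sim_{I_0}$ is the unique source of $\Gamma$.

## References

1. J. C. Bustamante and D. Castonguay, *A remark to "A note on the Fundamental Group of a Triangular Algebra", by F. Xu*, arXiv:0904.0651.
2. C. Cibils and E. N. Marcos, *Skew category, Galois covering and smash product of a $k$-category*, Proc. Amer. Math. Soc. 134 (2006), 39–50.
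3. L. Corwin and F. P. Greenleaf, *Representations of Nilpotent Lie Groups and Their Applications, Part I*, Cambridge University Press, 1990.
4. E. L. Green, *Graphs with relations, coverings and group-graded algebras*, Trans. Amer. Math. Soc. 279 (1983), 297–310.
5. P. Le Meur, *The fundamental group of a triangular algebra without double bypasses*, C. R. Math. Acad. Sci. Paris 341 (2005), 211–216.
6. P. Le Meur, *The universal cover of an algebra without double bypass*, J. Algebra 312 (2007), 330–353; arXiv:math/0507513.
7. P. Le Meur, *The universal cover of a monomial triangular algebra without multiple arrows*, J. Algebra Appl. 7 (2008), 443–469; arXiv:math/0701282.
8. R. Martínez-Villa and J. A. de la Peña, *The universal cover of a quiver with relations*, J. Pure Appl. Algebra 30 (1983), 277–292.
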